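\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\psdle}{\preccurlyeq}
\newcommand{\psdge}{\succcurlyeq}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
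\newcommand{\X}{\mtx{X}}
\newcommand{\A}{\mtx{A}}
\newcommand{\T}{\mtx{T}}
\newcommand{\F}{\mtx{F}}
\newcommand{\G}{\mtx{G}}
\newcommand{\Q}{\mtx{Q}}
\newcommand{\K}{\mtx{K}}
\newcommand{\U}{\mtx{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Matrix Concentration from a Spectral Gap\\ with a Dimension-Free Leading Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper bounds the spectral norm of a $d\times d$ random matrix $\sum_j Z_j\A_j$ when the centered coefficient vector $Z$ is only assumed to satisfy a Poincar\'e inequality. Earlier work under this hypothesis gives the order $\sigma\log d$, where $\sigma^2$ is the matrix variance. We obtain the order $\sigma+v\log d$, where $v$ is the covariance parameter from the theory of intrinsic freeness. Thus a spectral gap is enough to remove the logarithm from the leading term, with no need for independence or subgaussian tails. The remaining logarithm cannot be reduced. The result applies to matrices with dependent entries, to log-concave vectors, and to spin systems. The argument depends on a mean value trace inequality, a relative of one due to Paulin, Mackey, and Tropp, that treats rows and columns differently.
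\end{abstract}

\section{Introduction}\label{sec:intro}

Every centered random Hermitian matrix of dimension $d$ can be expanded as
\begin{equation}\label{eqn:model}
\X=\sum\nolimits_{j=1}^n (Z_j-\E Z_j)\,\A_j ,
\end{equation}
where $Z=(Z_1,\dots,Z_n)$ is a real random vector and the $\A_j$ are fixed Hermitian matrices. Two statistics of the coefficients govern its size:
\begin{equation}\label{eqn:params}
\sigma:=\Big\Vert\sum\nolimits_j\A_j^2\Big\Vert^{1/2}
\quad\text{and}\quad
v:=\max_{\norm{c}_2=1}\Big\Vert\sum\nolimits_j c_j\A_j\Big\Vert_{\rm F}.
\end{equation}
In many models $v$ is much smaller than $\sigma$. For a Wigner matrix, $\sigma$ has order $\sqrt d$, while $v$ has order one.

When $Z$ is standard normal, the noncommutative Khintchine inequality gives $\E\norm{\X}\lesssim\sigma\sqrt{\log d}$. Following earlier steps by Tropp~\cite{Tro18}, Bandeira, Boedihardjo, and van Handel~\cite{BBvH} discovered that the logarithm can be moved to a lower-order term. Their theory of intrinsic freeness yields
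\begin{equation}\label{eqn:bbvh}
\E\norm{\X}\le 2\sigma+C\sqrt{\sigma v}\,(\log d)^{3/4}\lesssim \sigma+v\,(\log d)^{3/2}.
\end{equation}
This bound has been carried to other models by comparing them with a Gaussian matrix. Universality theorems cover independent sums~\cite{BvH24,Tro26}, certain Markovian sums~\cite{VWS}, and causal nonlinear fields~\cite{BDM}. The majorizing measure theorem~\cite{Tal} covers subgaussian vectors $Z$, at the cost of a constant factor.

A second line of research handles dependence by means of a Markov chain. Mackey et al.~\cite{MJCFT} adapted Chatterjee's method of exchangeable pairs~\cite{Cha} to matrices. Paulin, Mackey, and Tropp~\cite{PMT} enlarged its scope by combining a Stein kernel with mean value trace inequalities. Later, Aoun, Banna, and Youssef~\cite{ABY} and Huang and Tropp~\cite{HTa} showed that a spectral gap suffices for matrix concentration. If $Z$ has Poincar\'e constant $\alpha$, then~\cite[Thm.~2.7]{HTa} gives
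\begin{equation}\label{eqn:ht}
\E\norm{\X}\lesssim\sqrt{\alpha}\,\sigma\log(2d).
\end{equation}
Curvature or matrix entropy assumptions reduce the logarithm to its square root~\cite{HTb,Erc}. These results also apply to nonlinear functions of $Z$, but in all of them a growing function of $d$ multiplies $\sigma$.

The two lines of work leave a basic question between them: \emph{does a spectral gap alone imply a bound like~\eqref{eqn:bbvh}?} We know of no answer in the literature. The Gaussian comparisons above do not supply one, because a Poincar\'e inequality permits exponential tails and gives no decomposition into nearly independent pieces. The purpose of this paper is to answer the question in the affirmative. Theorem~\ref{thm:main} states that
\[
\E\norm{\X}\lesssim\sqrt{\alpha}\,\big(\sigma+v\log(2d)\big).
\]
Neither term can be reduced by more than a constant factor in general. Unlike~\eqref{eqn:bbvh}, our bound has an unspecified absolute constant in front of $\sigma$.

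\subsection{A First Look at the Argument}

The Poincar\'e inequality controls the moments of $\X$ through the derivatives of its powers,
\begin{equation}\label{eqn:leibniz}
\partial_j(\X^p)=\sum\nolimits_{a+b=p-1}\X^a\A_j\X^b .
\end{equation}
The usual mean value trace inequality replaces each of the $p$ summands by an endpoint term, in which $a=0$ or $b=0$. An endpoint term contributes $\sigma$. With $p\approx\log d$, this calculation leads to~\eqref{eqn:ht}.

We will prove that the interior terms are far smaller. If $\norm{\X}$ were much larger than $\sigma+pv$, then the contribution of a summand would fall rapidly from $\sigma$ toward $v$ as $\min\{a,b\}$ grows. The total would have order $\sigma+pv$, which is a contradiction. To obtain the decay, we apply the Poincar\'e inequality a second time, now to the auxiliary matrices $\sum_i\A_i\X^{2k}\A_i$. These matrices fluctuate very little when $v$ is small.

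\subsection{Roadmap}

Section~\ref{sec:kernel} constructs the Stein kernel and explains how exchangeable pairs fit into our setting. Section~\ref{sec:main} states the main inequalities. Sections~\ref{sec:entries} and~\ref{sec:spins} treat matrices with dependent entries and spin systems. In Section~\ref{sec:free}, we allow an arbitrary mean and compare the matrix with its free model. Section~\ref{sec:complements} discusses optimality and limitations. The three appendices contain the proofs of the main results.

\subsection{Notation and Preliminaries}

The letter $C$ stands for an absolute constant that may change from line to line, and $\lesssim$ hides such a constant. We write $\norm{\cdot}$ for the spectral norm, $\norm{\cdot}_{\rm F}$ for the Frobenius norm, and $\psdle$ for the semidefinite order. Set $\abs{\mtx Y}^2:=\mtx Y^*\mtx Y$ and $\ntr:=d^{-1}\tr$. Since $v^2$ is the norm of the real Gram matrix $[\tr\A_i\A_j]$, the maximum in~\eqref{eqn:params} is the same for real and complex vectors $c$.

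For a random matrix $\mtx Y$ of any shape, define
\[
\norm{\mtx Y}_q:=\big(d^{-1}\E\tr\abs{\mtx Y}^q\big)^{1/q}\quad\text{for $1\le q<\infty$},
\]
and let $\norm{\mtx Y}_\infty$ be the essential supremum of $\norm{\mtx Y}$. We read $p/0$ as $\infty$. These norms obey H\"older's inequality and Jensen's inequality $\norm{\E\mtx Y}_q\le\norm{\mtx Y}_q$. When $\mtx Y$ has $d$ columns, $\norm{\mtx Y}_q$ increases with $q$.

For a finite family $\T=(\T_j)$ of random $d\times d$ matrices and $q\ge2$, the column and row norms are
\[
\norm{\T}_{{\rm c},q}:=\Big\Vert\sum\nolimits_j\T_j^*\T_j\Big\Vert_{q/2}^{1/2}
\quad\text{and}\quad
\norm{\T}_{{\rm r},q}:=\Big\Vert\sum\nolimits_j\T_j\T_j^*\Big\Vert_{q/2}^{1/2}.
\]
The column norm is the $q$-norm of the matrix formed by stacking the $\T_j$. Last, we introduce the positive linear map
\[
\cS(\mtx Y):=\sum\nolimits_{i=1}^n\A_i\mtx Y\A_i .
\]

\section{Stein Kernels from a Spectral Gap}\label{sec:kernel}

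In~\cite{PMT}, a kernel is built by summing the discrepancy between two coupled Markov chains, and its conditional variance is bounded almost surely. A spectral gap still produces a kernel, but it controls the variance only on average. This section records the bounds that we need.

\subsection{The Kernel}

\begin{defn}[Poincar\'e Inequality]\label{def:poincare}
A random vector $Z\in\R^n$ has \emph{Poincar\'e constant $\alpha$} if
\begin{equation}\label{eqn:poincare}
\Var g(Z)\le\alpha\,\E\norm{\nabla g(Z)}_2^2
\end{equation}
for each smooth function $g:\R^n\to\R$ such that $g$ and $\nabla g$ are bounded.
\end{defn}

Such a vector has exponential tails~\cite[Chap.~3]{Led}. By truncation and mollification, \eqref{eqn:poincare} extends to every $C^1$ function that has polynomial growth along with its gradient. We call these functions \emph{regular}, and we use the same word for matrix functions with regular entries. Functions are evaluated at $Z$ unless we say otherwise.

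\begin{lemma}[Stein Kernel]\label{lem:kernel}
Let $Z$ have Poincar\'e constant $\alpha$, and define $\X$ by~\eqref{eqn:model}. There are square-integrable random matrices $\K_1,\dots,\K_n$ for which
\begin{equation}\label{eqn:stein}
\E[\X\Q]=\sum\nolimits_j\E[\K_j\,\partial_j\Q]
\quad\text{and}\quad
\E\sum\nolimits_j\K_j\K_j^*\psdle\alpha^2\sigma^2\,\Id .
\end{equation}
The identity is valid for each regular $d\times d$ matrix function $\Q$.
\end{lemma}

\begin{proof}
We follow the scalar construction of Courtade, Fathi, and Pananjady~\cite{CFP}. Let $f(Z)$ be centered and square integrable. For regular $g$, inequality~\eqref{eqn:poincare} gives
\[
\abs{\E fg}^2\le\alpha\,\E f^2\cdot\E\norm{\nabla g}_2^2 .
\]
By the Riesz representation theorem, the $L^2$ closure of the set of gradients contains a unique vector field $\kappa(f)$ with $\E fg=\E\ip{\kappa(f)}{\nabla g}$ for all regular $g$. The map $\kappa$ is linear, and $\E\norm{\kappa(f)}_2^2\le\alpha\E f^2$.

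Extend $\kappa$ to complex functions by linearity, and apply its $j$th component to each entry of $\X$ to obtain $\K_j$. The identity in~\eqref{eqn:stein} follows. For a fixed vector $x$,
\[
\sum\nolimits_j\E\norm{x^*\K_j}_2^2\le\alpha\,\E\norm{x^*\X}_2^2\le\alpha^2\sum\nolimits_j\norm{x^*\A_j}_2^2\le\alpha^2\sigma^2\norm{x}_2^2 .
\]
The second step applies~\eqref{eqn:poincare} to the real and imaginary parts of the entries of $x^*\X$.
\end{proof}

\subsection{Conditional Variance}

The matrix $\sum_j\abs{\partial_j\Q}^2$ takes the place of the conditional variance in~\cite{PMT}. It controls both the fluctuation of $\Q$ and its correlation with $\X$.

\begin{lemma}[Variance and Covariance Bounds]\label{lem:var}
In the setting of Lemma~\ref{lem:kernel}, each regular $\Q$ satisfies
\begin{align}
\E\abs{\Q}^2&\psdle\abs{\E\Q}^2+\alpha\,\E\sum\nolimits_j\abs{\partial_j\Q}^2,\label{eqn:var}\\
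\abs{\E[\X\Q]}^2&\psdle\alpha^2\sigma^2\,\E\sum\nolimits_j\abs{\partial_j\Q}^2 .\label{eqn:cov}
\end{align}
\end{lemma}

\begin{proof}
Fix a vector $y$. For~\eqref{eqn:var}, apply~\eqref{eqn:poincare} to the real and imaginary parts of the entries of $\Q y$, and sum. For~\eqref{eqn:cov}, let $x$ be a unit vector. By~\eqref{eqn:stein} and the Cauchy--Schwarz inequality,
\[
\abs{\ip{x}{\E[\X\Q]\,y}}^2=\Big\vert\sum\nolimits_j\E\ip{\K_j^*x}{(\partial_j\Q)y}\Big\vert^2\le\alpha^2\sigma^2\sum\nolimits_j\E\norm{(\partial_j\Q)y}_2^2 .
\]
Take the supremum over $x$.
\end{proof}

\subsection{Example: Exchangeable Pairs with Bounded Steps}

Discrete distributions do not satisfy~\eqref{eqn:poincare}, but we can reach them by adding Gaussian noise. The argument is a variant of known estimates for mixtures; see~\cite{CCN}.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $(Z,Z')$ be an exchangeable pair in $\R^n$, and set $\Delta:=Z'-Z$. Assume that $\Var g(Z)\le\frac{\tau}{2}\E(g(Z')-g(Z))^2$ for each bounded smooth $g$, and that
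\[
\norm{\Delta}_2\le R\quad\text{and}\quad\tfrac{\tau}{2}\E[\Delta\Delta^*\mid Z]\psdle\gamma\,\Id\quad\text{almost surely}.
\]
If $W$ is an independent standard normal vector, then $Z+RW$ has Poincar\'e constant $R^2+\e\gamma$.
\end{lemma}

\begin{proof}
Let $f$ be a test function, and put $g(z):=\E f(z+RW)$. The law of total variance and the Gaussian Poincar\'e inequality yield
\[
\Var f(Z+RW)\le R^2\,\E\norm{\nabla f(Z+RW)}_2^2+\tfrac{\tau}{2}\E(g(Z')-g(Z))^2 .
\]
For fixed $z$ and $\Delta$, a Gaussian change of measure gives
\[
g(z+\Delta)-g(z)=\int_0^1\E\Big[\ip{\nabla f(z+RW)}{\Delta}\;\e^{t\ip{W}{\Delta}/R-t^2\norm{\Delta}_2^2/(2R^2)}\Big]\,\mathrm{d}t .
\]
The exponential factor has second moment at most $\e$. Hence
\[
(g(z+\Delta)-g(z))^2\le\e\,\E\ip{\nabla f(z+RW)}{\Delta}^2 .
\]
Average over $\Delta$ given $Z=z$, and then over $Z$.
\end{proof}

\section{Concentration Inequalities for Random Matrices}\label{sec:main}

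This section presents the main theorem, followed by the moment inequality on which its proof rests.

\subsection{Bounds for the Spectral Norm}

\begin{thm}[Norm Bound under a Spectral Gap]\label{thm:main}
Let $Z$ have Poincar\'e constant $\alpha$. Define the random matrix $\X$ by~\eqref{eqn:model} and the parameters $\sigma,v$ by~\eqref{eqn:params}. Then, for each integer $p\ge1$,
\begin{equation}\label{eqn:moments}
\big(\E\ntr\X^{2p}\big)^{1/2p}\le C\sqrt{\alpha}\,(\sigma+pv).
\end{equation}
For all $t\ge0$,
\begin{equation}\label{eqn:tail}
\Prob{\norm{\X}>C\sqrt{\alpha}\,\big(\sigma+v\,(\log(2d)+t)\big)}\le\e^{-t}.
\end{equation}
Furthermore,
\begin{equation}\label{eqn:mean}
\E\norm{\X}\le C\sqrt{\alpha}\,\big(\sigma+v\log(2d)\big).
\end{equation}
\end{thm}

\noindent
When $v\log(2d)\lesssim\sigma$, the theorem improves~\eqref{eqn:ht} by the full factor $\log(2d)$. The proof appears in Appendix~\ref{app:main}.

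\subsection{A Moment Inequality with Unequal Rows and Columns}

The proof requires a moment bound for matrix functions whose derivatives split into pieces that have a much smaller row norm than column norm.

\begin{thm}[Asymmetric Moment Inequality]\label{thm:bdg}
Let $Z$ have Poincar\'e constant $\alpha$, and let $\F$ be a regular function with values in the $d\times d$ Hermitian matrices. Suppose that
\[
\partial_j\F=\sum\nolimits_b\big(\T^b_j+(\T^b_j)^*\big)\quad\text{for each $j$},
\]
where $b$ runs over a finite set and each $\T^b_j$ is a function of $Z$. Then, for $q>2$ and any numbers $\ell_b\in[1,q]$,
\[
\norm{\F-\E\F}_q\le12\sqrt{\alpha}\;q\sum\nolimits_b\Big(\ell_b^{-1}\norm{\T^b}_{{\rm c},q}+\e^{\ell_b/2}\norm{\T^b}_{{\rm r},q}\Big).
\]
\end{thm}

\noindent
With one piece and $\ell=1$, we recover the polynomial moment inequality of~\cite{HTa}, up to the constant. A larger value of $\ell_b$ saves a factor on the column norm at the expense of the row norm. This trade comes from the next lemma, a relative of the polynomial mean value trace inequality in~\cite{PMT}.

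For a $C^1$ function $\psi$, write $\psi[x,y]$ for the divided difference, with $\psi[x,x]:=\psi'(x)$. Let $\G$ be Hermitian with eigenvalues $g_1,\dots,g_d$. In an eigenbasis of $\G$, define $\mathrm{D}\psi_{\G}(\T)$ by multiplying the $(i,k)$ entry of $\T$ by $\psi[g_i,g_k]$. The matrix function $\psi$ is $C^1$, and $\mathrm{D}\psi_{\G}$ is its derivative at $\G$; see~\cite[Sec.~V.3]{Bha}.

\begin{lemma}[Asymmetric Mean Value Trace Inequality]\label{lem:mvti}
Fix $q>2$ and $\ell\in[1,q]$, and let $\psi(x):=x\abs{x}^{q/2-1}$. For each Hermitian $\G$ and each square matrix $\T$,
\[
\tr\abs{\mathrm{D}\psi_{\G}(\T)}^2\le\frac{16q^2}{\ell^2}\tr\big[\T^*\T\,\abs{\G}^{q-2}\big]+\frac{q^2\e^{\ell}}{4}\tr\big[\T\T^*\,\abs{\G}^{q-2}\big].
\]
\end{lemma}

\noindent
Appendix~\ref{app:bdg} establishes Lemma~\ref{lem:mvti} and Theorem~\ref{thm:bdg}.

\section{Example: Matrices with Dependent Entries}\label{sec:entries}

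Our first example is a rectangular matrix with an arbitrary variance profile.

\begin{cor}[Dependent Entries]\label{cor:entries}
Let $(Z_{ij})$ be a centered $d_1\times d_2$ array that has Poincar\'e constant $\alpha$ as a vector in $\R^{d_1d_2}$. For real numbers $b_{ij}$, form the matrix $\mtx Y:=[b_{ij}Z_{ij}]$. Then
\[
\E\norm{\mtx Y}\le C\sqrt{\alpha}\,\Big[\max_i\Big(\sum\nolimits_jb_{ij}^2\Big)^{1/2}+\max_j\Big(\sum\nolimits_ib_{ij}^2\Big)^{1/2}+\max_{i,j}\abs{b_{ij}}\cdot\log(d_1+d_2)\Big].
\]
\end{cor}

\begin{proof}
Let $\mtx E_{ij}$ be the matrix units. The Hermitian dilation of $\mtx Y$ has the same norm as $\mtx Y$, and it takes the form~\eqref{eqn:model} with coefficients
\[
\A_{ij}=b_{ij}\begin{bmatrix}\mtx 0&\mtx E_{ij}\\ \mtx E_{ij}^*&\mtx 0\end{bmatrix}.
\]
The sum of their squares is diagonal, and its entries are the row and column sums of $[b_{ij}^2]$. The coefficients are orthogonal in the trace inner product, so $v=\sqrt2\max\abs{b_{ij}}$. Apply~\eqref{eqn:mean}.
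\end{proof}

Bandeira and van Handel~\cite{BvH16} proved a bound of this form for independent Gaussian entries, with a square root on the logarithm. Strzelecka~\cite{Str} treated independent log-concave rows, up to logarithmic factors. Corollary~\ref{cor:entries} needs no independence among either the entries or the rows.

\begin{rem}[Log-Concave Vectors]
Let $\psi_n^2$ be the smallest number that serves as a Poincar\'e constant for every isotropic log-concave vector in $\R^n$. For any such vector, Theorem~\ref{thm:main} gives
\[
\E\norm{\X}\lesssim\psi_n\,(\sigma+v\log(2d)).
\]
The Kannan--Lov\'asz--Simonovits conjecture is the statement that $\psi_n$ is bounded. Any estimate for $\psi_n$, such as Klartag's bound $\psi_n\lesssim\sqrt{\log n}$~\cite{Kla}, transfers to the matrix norm with no further loss.
\end{rem}

\section{Example: Spin Systems}\label{sec:spins}

Next, suppose that $Z$ takes finitely many values in $[-1,1]^n$. Form $Z'$ by choosing a uniformly random coordinate and resampling it from its conditional distribution. The pair $(Z,Z')$ is exchangeable, and it describes one step of the Glauber dynamics.

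\begin{cor}[Spin Systems]\label{cor:spins}
Assume that the Glauber dynamics has spectral gap at least $1/(bn)$ for some $b\ge1$. Then the matrix~\eqref{eqn:model} satisfies
\[
\E\norm{\X}\le C\sqrt{b}\,\big(\sigma+v\log(2d)\big).
\]
\end{cor}

\begin{proof}
A step changes one coordinate by at most $2$. Thus Lemma~\ref{lem:smooth} applies with $\tau=bn$ and $R=2$ and $\gamma=2b$. It shows that $Z+2W$ has Poincar\'e constant $4+2\e b\le10b$. By Jensen's inequality, $\E\norm{\X}\le\E\norm{\X+2\sum_jW_j\A_j}$. Apply~\eqref{eqn:mean} to the right-hand side.
\end{proof}

A kernel coupling is one way to verify the hypothesis. Suppose that $Z$ has full support on a product set and that it has a Dobrushin matrix $\mtx D$ whose largest column sum is $\delta<1$. Consider the coupling from~\cite[Sec.~5.1]{PMT}, started at two configurations that differ in one coordinate. After $t$ steps, the expected number of disagreements is at most $(1-(1-\delta)/n)^t$. The same rate therefore bounds the eigenvalue of each nonconstant eigenfunction~\cite[Thm.~13.1]{LPW}, and we may take $b=1/(1-\delta)$.

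For the model~\eqref{eqn:model}, the bounded differences inequality~\cite[Cor.~5.2]{PMT} has order $\sigma\sqrt{\log d}$ in this regime. A Dobrushin condition also makes $Z$ subgaussian, so~\eqref{eqn:bbvh} transfers by the majorizing measure theorem. Corollary~\ref{cor:spins} has a smaller power of the logarithm than that bound, and it remains valid when we know nothing beyond the gap.

\section{Application: Comparison with the Free Model}\label{sec:free}

When a deterministic Hermitian matrix $\A_0$ is added to $\X$, the triangle inequality can be wasteful. For $\kappa>0$, define
\[
\Lambda(\kappa):=\inf_{\mtx W\succ\mtx 0}\lambda_{\max}\big(\A_0+\mtx W^{-1}+\kappa^2\cS(\mtx W)\big).
\]
Lehner~\cite{Leh} proved that $\Lambda(\kappa)$ is the upper edge of the spectrum of the free model $\A_0\otimes1+\kappa\sum_j\A_j\otimes s_j$, where the $s_j$ are free standard semicircular variables. Our proof uses only the displayed definition.

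\begin{cor}[Free Comparison]\label{cor:free}
Let $Z$ have Poincar\'e constant $\alpha$. For every Hermitian $\A_0$ and all $t\ge0$,
\[
\Prob{\lambda_{\max}(\A_0+\X)>\Lambda\big(C\sqrt{\alpha}\big)+C\sqrt{\alpha}\,v\,(\log(2d)+t)}\le\e^{-t}.
\]
\end{cor}

\begin{proof}
We may assume that $v>0$. Let $C_1$ be the constant in~\eqref{eqn:tail}. Set $\kappa:=2C_1\sqrt\alpha$ and $\eta:=\kappa v(\log(2d)+t)$. Given $z>\Lambda(\kappa)$, we can find $\mtx W\succ\mtx 0$ for which
\[
\mtx B:=(z+\eta)\Id-\A_0\psdge\mtx W^{-1}+\kappa^2\cS(\mtx W)+\eta\,\Id .
\]
The matrix $\mtx N:=\mtx B^{-1/2}\X\mtx B^{-1/2}$ has the form~\eqref{eqn:model}. Since $\mtx B^{-1}\psdle\mtx W$, the squares of its coefficients sum to
\[
\mtx B^{-1/2}\cS(\mtx B^{-1})\mtx B^{-1/2}\psdle\mtx B^{-1/2}\cS(\mtx W)\mtx B^{-1/2}\psdle\kappa^{-2}\,\Id .
\]
Since $\mtx B\psdge\eta\Id$, its parameter $v$ is at most $v/\eta$. The bound~\eqref{eqn:tail} now gives $\Prob{\norm{\mtx N}>1}\le\e^{-t}$. When $\norm{\mtx N}\le1$, we have $\X\psdle\mtx B$, and so $\lambda_{\max}(\A_0+\X)\le z+\eta$. Let $z$ decrease to $\Lambda(\kappa)$.
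\end{proof}

\section{Complements}\label{sec:complements}

\subsection{Optimality}

Each ingredient in~\eqref{eqn:mean} is needed. For a standard normal vector, $\E\norm{\X}^2\ge\norm{\E\X^2}=\sigma^2$, and the first and second moments of $\norm{\X}$ are comparable. Thus the term $\sigma$ must appear.

For the second term, let $Z_1,\dots,Z_d$ be independent with density $\frac12\e^{-\abs{x}}$, and take $\A_j=\mtx E_{jj}$. Then $\alpha=4$ and $\sigma=v=1$, while $\E\norm{\X}=\sum_{j=1}^d1/j\ge\log d$. So the logarithm cannot be replaced by any function of smaller order.

Last, a bound on the covariance is no substitute for the spectral gap. Let $x$ and $y$ be independent uniform unit vectors in $\R^d$. The entries of $d\,xy^*$ are centered and uncorrelated with variance one. This matrix has norm $d$, whereas the bracket in Corollary~\ref{cor:entries} has order $\sqrt d$.

\subsection{Limitations and a Conjecture}

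The model~\eqref{eqn:model} includes nonlinear matrices $\sum_j\varphi_j(Z)\A_j$ for a Lipschitz map $\varphi$, because $\varphi(Z)$ inherits a Poincar\'e inequality. We do not treat a general function $\F(Z)$ under the sole assumption that $\sum_j(\partial_j\F)^2$ is bounded. Nor do we identify the best constant in front of $\sigma$.

In the exponential example above, the logarithm is produced by a single diagonal entry. This suggests a refinement in terms of the weak variance $\sigma_*^2:=\sup\sum_j\abs{\ip{x}{\A_jy}}^2$, where the supremum runs over unit vectors $x$ and $y$. This parameter never exceeds $v^2$.

\begin{conjecture}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\E\norm{\X}\lesssim\sqrt\alpha\,\big(\sigma+v\sqrt{\log(2d)}+\sigma_*\log(2d)\big).
\]
\end{conjecture}

\noindent
Our argument proves this bound only when $\sigma_*$ and $v$ are comparable or when $v\log(2d)\lesssim\sigma$.

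\appendix

\section{Operator Inequalities}\label{app:operator}

This appendix contains two estimates that do not involve the Poincar\'e inequality.

\subsection{A Bound for Crossed Products}

The derivatives of $\cS(\X^{2k})$ are sums of terms $\sum_i\A_i\U\A_j\mtx V\A_i$, in which the index $j$ lies between two copies of $i$. Crossings of this kind are known to be small when $v$ is small~\cite{Tro18,BBvH}. We need a version of this fact for column norms.

\begin{lemma}[Crossed Products]\label{lem:cross}
Let $\U$ and $\mtx V$ be random $d\times d$ matrices. Suppose that $q,r,s\in[2,\infty]$ satisfy $1/q=1/r+1/s$. Then
\[
\big\Vert\big(\cS(\U\A_j\mtx V)\big)_j\big\Vert_{{\rm c},q}\le\sigma^{4/r}v^{2-4/r}\,\norm{\U}_r\,\norm{\cS(\mtx V^*\mtx V)}_{s/2}^{1/2}.
\]
\end{lemma}

\begin{proof}
For a fixed matrix $\U$, let $\cT(\U)$ be the $nd\times nd$ matrix whose $(j,i)$ block is $\A_i\U\A_j$. Given vectors $y_j,w_i\in\C^d$, introduce the arrays
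\[
P_{akb}:=\sum\nolimits_i(\A_i)_{ak}(w_i)_b
\quad\text{and}\quad
Q_{alb}:=\sum\nolimits_j\overline{(y_j)_a}\,(\A_j)_{lb}.
\]
The definition of $v$, used for each fixed $b$, gives $\sum\abs{P_{akb}}^2\le v^2\sum_i\norm{w_i}_2^2$. Used for each fixed $a$, it gives $\sum\abs{Q_{alb}}^2\le v^2\sum_j\norm{y_j}_2^2$. Moreover,
\[
\sum\nolimits_{i,j}\ip{y_j}{\A_i\U\A_jw_i}=\sum\nolimits_{a,b}\sum\nolimits_{k,l}P_{akb}\,U_{kl}\,Q_{alb}.
\]
The Cauchy--Schwarz inequality now shows that $\norm{\cT(\U)}\le v^2\norm{\U}$. On the other hand, with $\mtx\Sigma:=\sum_i\A_i^2$,
\[
\norm{\cT(\U)}_{\rm F}^2=\tr[\U^*\mtx\Sigma\U\mtx\Sigma]\le\sigma^4\norm{\U}_{\rm F}^2 .
\]
The map $\cT$ is linear. By the Riesz--Thorin theorem for Schatten classes~\cite{PX}, its norm on the Schatten $r$-class is at most $\sigma^{4/r}v^{2-4/r}$. Taking expectations, we find that
\[
\norm{\cT(\U)}_r\le\sigma^{4/r}v^{2-4/r}\norm{\U}_r
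\]
for random $\U$. The stack of the matrices $\cS(\U\A_j\mtx V)$ equals $\cT(\U)$ times the stack of the matrices $\mtx V\A_i$. The latter stack has $s$-norm $\norm{\cS(\mtx V^*\mtx V)}_{s/2}^{1/2}$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{A Bound for Nested Products}

The second estimate factors a nested expression, with a loss that is small when the inner degree is small.

\begin{lemma}[Nested Products]\label{lem:nested}
Let $a,b\ge0$ be integers with $a+b<p$, and set $\theta:=a/(p-b)$. For a random Hermitian matrix $\X$ and a random positive semidefinite matrix $\T$,
\[
\norm{\cS(\X^b\T\X^b)}_{p/(a+b)}\le\norm{\T}_{p/a}\;\norm{\cS(\X^{2b})}_{p/b}^{1-\theta}\;\big(\sigma^2\norm{\X}_{2p}^{2b}\big)^{\theta}.
\]
\end{lemma}

\begin{proof}
If $a=0$, use the relation $\T\psdle\norm{\T}_\infty\Id$. Otherwise, put $\mtx C_i:=\X^b\A_i$. By duality, it is enough to bound $\E\ntr[\mtx D\sum_i\mtx C_i^*\T\mtx C_i]$ for a random $\mtx D\psdge\mtx 0$ with $\norm{\mtx D}_{p/(p-a-b)}=1$.

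Let $(\delta_k,x_k)$ and $(\tau_l,y_l)$ be the eigenpairs of $\mtx D$ and $\T$. The quantity in question equals
\[
d^{-1}\E\sum\nolimits_{k,l}\delta_k\tau_l\sum\nolimits_i\abs{\ip{y_l}{\mtx C_ix_k}}^2 .
\]
The scalar H\"older inequality bounds it by
\[
\Big(\E\ntr\Big[\mtx D^{1/(1-\theta)}\sum\nolimits_i\mtx C_i^*\mtx C_i\Big]\Big)^{1-\theta}\Big(\E\ntr\Big[\T^{1/\theta}\sum\nolimits_i\mtx C_i\mtx C_i^*\Big]\Big)^{\theta}.
\]
Observe that $\sum_i\mtx C_i^*\mtx C_i=\cS(\X^{2b})$ and $\sum_i\mtx C_i\mtx C_i^*\psdle\sigma^2\X^{2b}$. Apply H\"older's inequality to each trace with exponents $p/(p-b)$ and $p/b$. The choice of $\theta$ ensures that
\[
\norm{\mtx D^{1/(1-\theta)}}_{p/(p-b)}=1
\quad\text{and}\quad
\norm{\T^{1/\theta}}_{p/(p-b)}=\norm{\T}_{p/a}^{1/\theta}.
\]
The stated bound follows.
\end{proof}

\section{Proof of the Asymmetric Moment Inequality}\label{app:bdg}

\subsection{The Mean Value Trace Inequality}

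\begin{proof}[Proof of Lemma~\ref{lem:mvti}]
We claim that all real $x$ and $y$ satisfy
\begin{equation}\label{eqn:scalar}
\psi[x,y]^2\le\frac{16q^2}{\ell^2}\abs{y}^{q-2}+\frac{q^2\e^{\ell}}{4}\abs{x}^{q-2}.
\end{equation}
First, suppose that $\abs{x}<\e^{-\ell/q}\abs{y}$. Then $\abs{\psi(x)-\psi(y)}\le2\abs{y}^{q/2}$. Since $\ell\le q$, we also have
\[
\abs{x-y}\ge(1-\e^{-\ell/q})\abs{y}\ge\frac{\ell\abs{y}}{2q}.
\]
The first term in~\eqref{eqn:scalar} therefore suffices. In the remaining case, $\max\{\abs{x},\abs{y}\}\le\e^{\ell/q}\abs{x}$. The mean value theorem gives $\abs{\psi[x,y]}\le\frac q2\e^{\ell/2}\abs{x}^{q/2-1}$, so the second term suffices.

Now work in an eigenbasis of $\G$. Apply~\eqref{eqn:scalar} with $(x,y)=(g_i,g_k)$, multiply by $\abs{T_{ik}}^2$, and sum over $i$ and $k$. To identify the two traces, note that $\sum_i\abs{T_{ik}}^2=(\T^*\T)_{kk}$ and $\sum_k\abs{T_{ik}}^2=(\T\T^*)_{ii}$.
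\end{proof}

\subsection{Proof of Theorem~\ref{thm:bdg}}

We borrow the symmetrization device of~\cite{HTa}. Let $\tilde Z$ be an independent copy of $Z$, and set $\G:=\F(Z)-\F(\tilde Z)$. Jensen's inequality gives $\norm{\F-\E\F}_q\le\norm{\G}_q$.

Let $\psi$ be the odd function in Lemma~\ref{lem:mvti}. Exchanging $Z$ and $\tilde Z$ reverses the sign of $\G$, so $\E\psi(\G)=\mtx 0$. The pair $(Z,\tilde Z)$ has Poincar\'e constant $\alpha$ by tensorization~\cite[Chap.~5]{Led}. Apply~\eqref{eqn:var} to the regular function $\psi(\G)$ on the product space. The derivatives in $Z$ and in $\tilde Z$ contribute equally, whence
\[
\norm{\G}_q^q=\E\ntr\psi(\G)^2\le2\alpha\sum\nolimits_j\E\ntr\abs{\mathrm{D}\psi_{\G}(\partial_j\F(Z))}^2 .
\]
The map $\mathrm{D}\psi_{\G}$ is linear, and it commutes with the adjoint. By the triangle inequality,
\[
\norm{\G}_q^{q/2}\le2\sqrt{2\alpha}\sum\nolimits_b\Big(\sum\nolimits_j\E\ntr\abs{\mathrm{D}\psi_{\G}(\T^b_j)}^2\Big)^{1/2}.
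\]
Invoke Lemma~\ref{lem:mvti} with $\ell=\ell_b$, and then H\"older's inequality with exponents $q/2$ and $q/(q-2)$. We arrive at
\[
\norm{\G}_q^{q/2}\le2\sqrt{2\alpha}\;\norm{\G}_q^{q/2-1}\sum\nolimits_b\Big(\frac{4q}{\ell_b}\norm{\T^b}_{{\rm c},q}+\frac{q\,\e^{\ell_b/2}}{2}\norm{\T^b}_{{\rm r},q}\Big).
\]
The norm $\norm{\G}_q$ is finite because $\F$ is regular. Cancel the common factor, and note that $8\sqrt2\le12$. \qed

\section{Proof of the Norm Bound}\label{app:main}

This appendix establishes Theorem~\ref{thm:main}. Most of the work goes into an induction that controls the matrices $\cS(\X^{2k})$. It can be viewed as an inequality version of the Catalan recursion for semicircular moments.

\subsection{Normalization and the Target Profile}

Replace $Z$ by $Z/\sqrt\alpha$ and $\A_j$ by $\sqrt\alpha\,\A_j$, so that $\alpha=1$. Since $\norm{\X}_{2p}$ increases with $p$, it is enough to prove~\eqref{eqn:moments} for $p\ge55$. By homogeneity, we may also assume that $\sigma+pv=1$. Thus
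\[
\sigma\le1,\qquad v\le1/p,\qquad L:=\log p\ge4 .
\]
Our task is to bound $m:=\norm{\X}_{2p}$ by an absolute constant. This quantity is finite, and we may assume that $m\ge1$.

Set $N:=\lfloor p/L\rfloor$. For $0\le k\le2N$, define
\[
u_k:=m^{-k}\,\norm{\cS(\X^{2k})}_{p/k}^{1/2}
\quad\text{and}\quad
\omega_k:=\frac{1}{(k+1)^2}+\frac{1}{\sqrt{pL\,(k+1)}} .
\]
The sequence $(\omega_k)$ decreases. Using $2N+1\le3p/L$, we obtain the elementary properties
\begin{equation}\label{eqn:omega}
\omega_k\ge\frac1{2p},\qquad\sum\nolimits_{k=0}^{2N}\omega_k\le3,\qquad\omega_j\le4\,\omega_k\ \ \text{when $j+1\ge\tfrac12(k+1)$}.
\end{equation}
If $a+b=r-1$, then the larger of $a+1$ and $b+1$ is at least $(r+1)/2$. Consequently,
\begin{equation}\label{eqn:conv}
\sum\nolimits_{a+b=r-1}\omega_a\omega_b\le24\,\omega_r\quad\text{for $1\le r\le 2N$}.
\end{equation}

We have chosen $N$ so that the losses in Appendix~\ref{app:operator} are bounded. Suppose that $a+b\le2N$. The exponent in Lemma~\ref{lem:nested} satisfies $\theta\le4/L$, so $\omega_b^{-\theta}\le(2p)^{4/L}\le\e^8$. Therefore, for each random $\T\psdge\mtx 0$,
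\begin{equation}\label{eqn:nested}
u_b\le\omega_b\quad\text{implies}\quad\norm{\cS(\X^b\T\X^b)}_{p/(a+b)}\le C\,\omega_b^2\,m^{2b}\,\norm{\T}_{p/a}.
\end{equation}
Next, apply Lemma~\ref{lem:cross} with $r=2p/a$ and $s=2p/b$. Its prefactor is at most $p^{-2}p^{2a/p}\le\e^4p^{-2}$. It follows that
\begin{equation}\label{eqn:cross}
\big\Vert\big(\cS(\X^a\A_j\X^b)\big)_j\big\Vert_{{\rm c},\,2p/(a+b)}\le C\,p^{-2}\,u_b\,m^{a+b}.
\end{equation}

\subsection{Decay of the Interior Terms}

\begin{lemma}[Decay]\label{lem:decay}
There is an absolute constant $C_0$ with the following property. If $m\ge C_0$, then $u_k\le\omega_k$ for all $0\le k\le N$.
\end{lemma}

\begin{proof}
We argue by induction. First, $u_0=\sigma\le\omega_0$. Fix $1\le k\le N$, and assume that $u_b\le\omega_b$ for every $b<k$. Abbreviate
\[
\F:=\cS(\X^{2k})\quad\text{and}\quad q:=p/k\ge L .
\]
Then $u_k^2\,m^{2k}=\norm{\F}_q\le\norm{\E\F}_q+\norm{\F-\E\F}_q$. We treat the two terms in turn. None of the constants below depends on $k$ or on $m$.

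\paragraph{The Mean.}
Introduce the matrices $\mtx V_r:=\sum_{i,j}\abs{\partial_j(\X^r)\A_i}^2$, and note that $\mtx V_0=\mtx 0$. We have $\F=\sum_i\abs{\X^k\A_i}^2$. Apply~\eqref{eqn:var} with $\Q=\X^k\A_i$, and then apply the kernel bound~\eqref{eqn:cov} with $\Q=\X^{k-1}\A_i$. Summing over $i$, we reach
\[
\E\F\psdle\E\mtx V_{k-1}+\E\mtx V_k .
\]
Let $1\le r\le k$. Expand $\partial_j(\X^r)$ as in~\eqref{eqn:leibniz}, and use the triangle inequality for the column norm. Since $q\le p/(r-1)$,
\[
\norm{\mtx V_r}_q^{1/2}\le\sum_{a+b=r-1}\big\Vert\cS\big(\X^b\,\cS(\X^{2a})\,\X^b\big)\big\Vert_{p/(r-1)}^{1/2}\le C\,m^{r-1}\sum_{a+b=r-1}\omega_a\omega_b\le C\,\omega_r\,m^{r-1}.
\]
The second inequality is~\eqref{eqn:nested} with $\T=\cS(\X^{2a})$, together with the induction hypothesis for $a$ and $b$. The third is~\eqref{eqn:conv}. Because $\omega_{k-1}\le4\omega_k$ and $m\ge1$, Jensen's inequality delivers
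\begin{equation}\label{eqn:meanF}
\norm{\E\F}_q\le C\,\omega_k^2\,m^{2k-2}.
\end{equation}

\paragraph{The Derivatives.}
Pair each term in the expansion of $\partial_j\F$ with its adjoint:
\[
\partial_j\F=\sum\nolimits_{b=0}^{k-1}\big(\T_j^b+(\T_j^b)^*\big)
\quad\text{where}\quad
\T_j^b:=\cS(\X^{2k-1-b}\A_j\X^b).
\]
Since $q\le2p/(2k-1)$, the estimate~\eqref{eqn:cross} and the induction hypothesis yield
\begin{equation}\label{eqn:col}
\norm{\T^b}_{{\rm c},q}\le C\,p^{-2}\,\omega_b\,m^{2k-1}.
\end{equation}
The row norm of $\T^b$ is the column norm of the family of adjoints $\cS(\X^b\A_j\X^a)$, where $a:=2k-1-b\ge k$. To control $u_a$, use~\eqref{eqn:nested} with outer exponent $k-1$ and with $\T=\X^{2(a-k+1)}$. This gives $u_a\le C\omega_{k-1}\le C\omega_k$. A second application of~\eqref{eqn:cross} shows that
\begin{equation}\label{eqn:row}
\norm{\T^b}_{{\rm r},q}\le C\,p^{-2}\,\omega_k\,m^{2k-1}.
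\end{equation}

\paragraph{The Fluctuation.}
Invoke Theorem~\ref{thm:bdg}, with $\ell_b=L/4$ for $b<L$ and $\ell_b=1$ for $b\ge L$. These choices lie in $[1,q]$. In view of~\eqref{eqn:col} and~\eqref{eqn:row}, and the fact that $\omega_k\le\omega_b$,
\[
\norm{\F-\E\F}_q\le\frac{C\,m^{2k-1}}{pk}\bigg[\frac1L\sum_{b<L,\ b<k}\omega_b+(L+1)\,p^{1/8}\,\omega_k+\sum_{L\le b<k}\omega_b\bigg].
\]
The first term in the bracket is at most $3/L$ by~\eqref{eqn:omega}. Since $k\le p/L$, the third is at most
\[
\frac1L+2\sqrt{\frac{k}{pL}}\le\frac3L .
\]
The definition of $\omega_k$ gives $\omega_k^2\ge1/(2pLk)$. This inequality has two consequences:
\[
\frac{1}{pkL}\le2\,\omega_k^2
\quad\text{and}\quad
\frac{(L+1)\,p^{1/8}}{pk}\le\frac{(L+1)\sqrt{2L}}{p^{3/8}}\;\omega_k\le C\,\omega_k .
\]
Altogether,
\begin{equation}\label{eqn:fluctF}
\norm{\F-\E\F}_q\le C\,\omega_k^2\,m^{2k-1}.
\end{equation}

\paragraph{Closing the Induction.}
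Add~\eqref{eqn:meanF} and~\eqref{eqn:fluctF} to see that $u_k^2\le C_0\,\omega_k^2/m$ for an absolute constant $C_0$. If $m\ge C_0$, then $u_k\le\omega_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $m<C_0$, there is nothing more to prove for~\eqref{eqn:moments}. Assume that $m\ge C_0$, so Lemma~\ref{lem:decay} is in force. For $r\in\{p-1,p\}$, define
\[
g_r:=\Big(\sum\nolimits_j\E\ntr\abs{\partial_j(\X^r)}^2\Big)^{1/2}.
\]
Apply~\eqref{eqn:var} with $\Q=\X^p$ and~\eqref{eqn:cov} with $\Q=\X^{p-1}$, and take the trace:
\begin{equation}\label{eqn:close}
m^{2p}\le g_{p-1}^2+g_p^2 .
\end{equation}

By~\eqref{eqn:leibniz} and the triangle inequality, $g_r\le\sum_{a=0}^{r-1}w_a$, where $b:=r-1-a$ and
\[
w_a^2:=\E\ntr\big[\X^{2b}\,\cS(\X^{2a})\big]=d^{-1}\E\sum\nolimits_{i,k}\lambda_i^{2a}\lambda_k^{2b}\sum\nolimits_j\abs{\ip{x_i}{\A_jx_k}}^2 .
\]
Here $(\lambda_i,x_i)$ are the eigenpairs of $\X$. The inner sum is symmetric in $i$ and $k$, so $w_a=w_{r-1-a}$. For fixed $s,t\ge0$, the quantity $s^at^b+s^bt^a$ does not increase as $a$ moves toward $(r-1)/2$. Since $N\le p/4\le(r-1)/2$, we deduce that
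\[
w_a\le w_N\quad\text{for $N\le a\le r-1-N$}.
\]
For $a\le N$, H\"older's inequality and Lemma~\ref{lem:decay} give $w_a\le u_a\,m^{r-1}\le\omega_a\,m^{r-1}$. Moreover, $N+1\ge p/L$ implies that $p\,\omega_N\le L^2/p+1\le2$. Therefore,
\[
g_r\le\Big(2\sum\nolimits_{a<N}\omega_a+p\,\omega_N\Big)m^{r-1}\le8\,m^{r-1}.
\]
Introduce this bound into~\eqref{eqn:close}, and recall that $m\ge1$, to obtain $m^2\le128$. In every case, $m\le\max\{C_0,12\}$. Undoing the normalization, we obtain~\eqref{eqn:moments}.

For the tail bound, select $p:=\lceil\log(2d)+t\rceil$, which is at most $3(\log(2d)+t)$. Then
\[
\big(\E\norm{\X}^{2p}\big)^{1/2p}\le d^{1/2p}\norm{\X}_{2p}\le C\sqrt{\alpha}\,(\sigma+pv).
\]
By Markov's inequality, $\norm{\X}$ exceeds $\e$ times the right-hand side with probability at most $\e^{-2p}\le\e^{-t}$. This is~\eqref{eqn:tail}. The same display with $t=0$ gives~\eqref{eqn:mean}. \qed

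\end{document}
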